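\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\NNG}{\mathcal{PC}_{\geq 0}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Hendecagons and positive curvature]{Hendecagons and positively curved vertices in infinite planar graphs with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua and Su proved that an infinite planar graph with nonnegative combinatorial curvature has at most $132$ vertices of positive curvature, unless it is prism-like. We strengthen this bound to $60\Phi+6f_{11}$, where $\Phi\le1$ is the total curvature and $f_{11}\le12\Phi$ is the number of hendecagons. The new bound is attained for all admissible even values of $12\Phi$ and $f_{11}$. In particular, the exact maximum for graphs without hendecagons is $60$. We also show that a face of degree at least $14$ forces $\Phi=1$.
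\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Combinatorial curvature measures the angle defect at the vertices of a planar graph whose faces are regarded as regular polygons, see \cite{Sto76,Gro87,Hig01}. We work with \emph{tessellations} $G=(V,E,F)$ of the sphere or the plane, and refer to them as planar graphs. This means that the graph is simple, the embedding is locally finite, all vertices and faces have finite degree at least $3$, and:
\begin{enumerate}[(i)]
\item the closed faces are disks;
\item each edge lies on two distinct faces;
\item two closed faces are disjoint or meet in one vertex or one edge.
\end{enumerate}
Writing $\partial\sigma$ for the vertex set of a face $\sigma$, the curvature at $x\in V$ is
$$\Phi(x)=1-\frac{\deg(x)}2+\sum_{\sigma:\,x\in\partial\sigma}\frac1{\deg(\sigma)}.$$
Let $\NNG$ be the class of planar graphs with $\Phi\ge0$ everywhere. For $G\in\NNG$ put
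$$\Phi(G)=\sum_{x\in V}\Phi(x),\qquad T_G=\{x\in V:\Phi(x)>0\},$$
and let $f_k(G)$ be the number of faces of degree $k$.

We recall what is known about the size of $T_G$. DeVos and Mohar \cite{DM07} showed that if $T_G=V$, then $\sharp V$ is bounded, apart from prisms and antiprisms. The optimal bound is $208$, by Ghidelli's theorem \cite{Ghi17} and the examples in \cite{NS11,Old17}. An infinite graph in $\NNG$ is called \emph{prism-like} if it has a face of degree at least $43$. Such graphs were described by Hua, Jost and Liu \cite{HJL15}. For all other infinite graphs, Hua and Su \cite{HS19} proved the sharp estimate $\sharp T_G\le132$, and their argument gives $\sharp T_G\le132\,\Phi(G)$. To our knowledge this is the best bound so far. Its extremal graphs contain twelve disjoint hendecagons ($11$-gons), which suggests the following question.

\begin{problem}
How large can $T_G$ be for an infinite graph in $\NNG$, not prism-like, with a prescribed number of hendecagons?
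\end{problem}

\begin{theorem}\label{thm:main}
Let $G\in\NNG$ be infinite and not prism-like. Then
\begin{equation}\label{eq:main}
\sharp T_G\le60\,\Phi(G)+6f_{11}(G)\qquad\text{and}\qquad f_{11}(G)\le12\,\Phi(G).
\end{equation}
For all even integers $0\le a\le n\le12$, there is such a graph with $f_{11}(G)=a$ and $\Phi(G)=n/12$ for which the first inequality is an equality.
\end{theorem}

Since $\Phi(G)\le1$, the two inequalities together contain the bound of Hua and Su. They also determine the values of $\sharp T_G$ near the maximum.

\begin{corollary}\label{cor:values}
Among infinite graphs in $\NNG$ which are not prism-like:
\begin{enumerate}
\item for $a=0,2,\dots,12$, the maximum of $\sharp T_G$ subject to $f_{11}(G)=a$ is $60+6a$;
\item the values of $\sharp T_G$ greater than $126$ are exactly $128$, $130$ and $132$.
\end{enumerate}
\end{corollary}

We do not determine the exact maximum for odd $a$.

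The first inequality in \eqref{eq:main} is false for finite graphs: the $208$-vertex graph of Oldridge \cite{Old17} has no hendecagon, while $60\,\Phi(G)=120$. So a local discharging argument such as that of \cite{HS19}, which applies equally to finite graphs, cannot prove it. We combine discharging with the Gauss--Bonnet formula along the outer boundaries of certain clusters of faces. The formula with boundary was used in \cite{HS22} to find the possible total curvatures. Here it lets us dismantle a cluster of pentagons and heptagons from the outside, and it also controls large faces.

\begin{theorem}\label{thm:big}
Let $G\in\NNG$ be infinite, with a face $\sigma$ of degree at least $14$. Then $\Phi(G)=1$ and $f_{11}(G)=0$. If $\deg(\sigma)\ge25$, then $T_G=\partial\sigma$, and $25$ cannot be replaced by $24$.
\end{theorem}

These conclusions were known for $\deg(\sigma)\ge43$, see \cite{CC08,HJL15}.

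Section~\ref{s:pre} sets up the local tools and the Gauss--Bonnet formula. Section~\ref{s:big} treats large faces, and Section~\ref{s:upper} proves \eqref{eq:main}. The examples and the proof of Corollary~\ref{cor:values} are in Section~\ref{s:ex}.

\section{Preliminaries}\label{s:pre}

From now on $G\in\NNG$ is infinite, faces are closed, and angles are measured in degrees. We use the following results.

\begin{theorem}\label{thm:known}
The set $T_G$ is finite \cite{CC08,Che09}, $\Phi(G)\le1$ \cite{DM07,CC08}, and $12\,\Phi(G)$ is an integer \cite[Theorem~1.1]{HS22}.
\end{theorem}

As in \cite{HJL15,HS19}, we cut each hexagon into six triangles. This changes neither $T_G$ nor the curvature on it, so \emph{we assume that $G$ has no hexagons}. The \emph{pattern} of a vertex lists the degrees of its faces in nondecreasing order. The condition $\Phi\ge0$ leaves the following patterns, and we use this list without further mention:
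\begin{gather*}
(3,3,k),\ (3,4,k),\ (3,5,k),\ (4,4,k),\ (3,3,3,k)\quad\text{with $k$ unrestricted},\\
(3,7,{\le}42),\ (3,8,{\le}24),\ (3,9,{\le}18),\ (3,10,{\le}15),\ (3,11,{\le}13),\\
(3,12,12),\ (4,5,{\le}20),\ (4,7,{\le}9),\ (4,8,8),\ (5,5,{\le}10),\\
(3,3,4,{\le}12),\ (3,3,5,5),\ (3,3,5,7),\ (3,4,4,{\le}5),\ (4,4,4,4),\\
(3,3,3,3,{\le}5),\ (3,3,3,4,4),\ (3,3,3,3,3,3).
\end{gather*}
Two faces are \emph{adjacent} if they share an edge. We say that an edge of a face \emph{carries} the face on its other side. By (iii), distinct edges of a face carry distinct faces.

Faces of degree at least $13$ are pairwise disjoint. For a vertex $x$ of such a face, let $\beta(x)$ be the sum of the regular angles of the other faces at $x$. Then $\beta(x)>180$ exactly for the patterns $(4,5,k)$ and $(3,j,k)$ with $j\ge7$.

\begin{definition}
A face is \emph{big} if it has degree at least $13$ and is not adjacent to a hendecagon. A vertex is \emph{ordinary} if it lies on no big face.
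\end{definition}

Every face of degree at least $14$ is big. There are finitely many big faces, because each of them, or a face adjacent to it, meets $T_G$. Indeed, suppose that all vertices of a big face are flat. If their pattern is $(3,j,k)$, then $j\le10$ and an adjacent triangle has a vertex $(3,j,j)$. If it is $(4,5,20)$, then an adjacent pentagon has two further vertices on squares. These cannot both be flat, since its fifth vertex would then lie on two $20$-gons.

Every $13$-gon has a vertex with $\beta\le180$. Otherwise its edges would alternately carry faces of degree at most $4$ and at least $5$. (Parity is used similarly in \cite{HS19}.) In each $13$-gon which is not big, we \emph{mark} one such vertex. We assign to this face the angle $180$ at the marked vertex and $150$ at the other twelve, which preserves its angle sum. All other faces keep their regular angles. Let $\delta(x)$ be $360$ minus the sum of the assigned angles at $x$. Then
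$$\delta\ge0,\qquad\sum_{x\in V}\delta(x)=360\,\Phi(G),\qquad T_G=\{\delta>0\}\cup\{\text{marked vertices}\}.$$

We call a vertex \emph{low} if its pattern is in the following table. All other ordinary vertices are \emph{high}. A vertex $(3,3,5,7)$ is also called \emph{tight}.
$$
\begin{array}{c|ccccc}
\text{pattern}&(3,3,5,7)&(5,5,7)&(5,5,8)&(5,5,9)&(5,5,10)\\
\delta&24/7&108/7&9&4&0\\\hline
\text{pattern}&(4,7,7)&(4,7,8)&(4,7,9)&(4,8,8)&\\
\delta&90/7&45/7&10/7&0&
\end{array}
$$
Put
$$r_5=12,\quad r_7=\tfrac{150}7,\quad r_8=15,\quad r_9=10,\quad r_{10}=6,\quad r_{11}=\tfrac{30}{11},$$
and $r_k=0$ otherwise. Adding $r_k$ rounds the angle of a pentagon up to $120$, and that of a $k$-gon with $7\le k\le11$ up to $150$. At an ordinary vertex, the rounded angles add up to more than $360$ exactly when the vertex is low. Hence at a high vertex
$$\delta(x)=\sum_{\sigma\ni x}r_{\deg(\sigma)}+s(x),\qquad s(x)\in\{0,30,60,\dots\}.$$
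We call $s(x)$ the \emph{surplus} of $x$.

The \emph{basic distribution} of curvature is as follows. At a high vertex, each incident $k$-gon receives $r_k$ and the surplus stays at the vertex. At a low vertex, $\delta$ is divided equally among the incident heptagons. If there are none, it goes to an incident face of largest degree. All vertices of a hendecagon are high, so each hendecagon receives $30$. Therefore
\begin{equation}\label{eq:f11}
f_{11}(G)\le12\,\Phi(G).
\end{equation}

A \emph{run} on a heptagon is a maximal sequence of consecutive vertices of patterns $(4,7,k)$, $7\le k\le9$.

\begin{lemma}\label{lem:run}
A run has at most six vertices, and the vertices next to it on the heptagon are high. If it has six, the seventh vertex has pattern $(4,4,7)$.
\end{lemma}
\begin{proof}
The edges of the heptagon meeting the run alternately carry squares and faces of degree $7$, $8$ or $9$. Since $7$ is odd, the run is not the whole cycle. A vertex next to the run lies on the heptagon and on one of these faces. So it is ordinary, and it is not low by maximality. If the run has six vertices, the two edges at the seventh vertex carry faces of the same kind, and these must be squares.
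\end{proof}

A pentagon is \emph{special} if it has a vertex $x$ of pattern $(5,5,k)$ with $k\ge8$, and \emph{plain} otherwise. Given such an $x$, we label the vertices of the pentagon cyclically as
\begin{equation}\label{eq:label}
x,\ x',\ b,\ t,\ a,\qquad\text{where $xx'$ carries the $k$-gon.}
\end{equation}
Then $xa$ carries a pentagon, and $x'$ has pattern $(3,5,k)$, $(4,5,k)$ or $(5,5,k)$.

\begin{lemma}\label{lem:special}
If $x'$ has pattern $(5,5,k)$, then $a$ or $b$ is high. In particular, every special pentagon has a high vertex.
\end{lemma}
\begin{proof}
Both $a$ and $b$ lie on two pentagons, so they are ordinary. If both were low, then $t$ would lie on a pentagon and on two faces of degree at least $7$, which is impossible.
\end{proof}

Let $\Gamma$ be a finite connected plane graph made of edges of $G$, or of segments joining centers of regular faces to their vertices or edge midpoints. Let $\Omega$ be its unbounded complementary region. The boundary walk of $\Omega$ is the \emph{outer walk} of $\Gamma$. For a corner of this walk, let $\theta$ be its angle measured in $\Omega$.

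\begin{lemma}[Gauss--Bonnet]\label{lem:GB}
Summing over the corners of the outer walk,
$$\sum(\theta-180)=360\,(1-\Phi(G))+\sum_{x\in V\cap\Omega}\delta(x).$$
\end{lemma}
\begin{proof}
Subdivide $G$ so that it contains $\Gamma$. The new vertices have $\delta=0$. Suppose that the complement of $\Omega$ has $v$ vertices, $e$ edges and $f$ faces, and that the walk has length $\ell$. The angles of these faces add up to $180(2e-\ell-2f)$, and $v-e+f=1$. Hence $\sum_{x\notin\Omega}\delta(x)=360-\sum(\theta-180)$.
\end{proof}

\section{Planar graphs with a big face}\label{s:big}

Theorem~\ref{thm:big} follows from the next proposition and Example~\ref{ex:24}.

\begin{proposition}\label{prop:big}
If $G$ has a big face $\sigma$, then $\Phi(G)=1$ and $f_{11}(G)=0$. Moreover, either $T_G=\partial\sigma$, or $\deg(\sigma)\le24$ and $\sharp T_G\le59$.
\end{proposition}

\begin{proof}
A \emph{petal} is a face of degree at least $5$ adjacent to a big face. Its degree is at most $10$. It is \emph{single} if it is adjacent to only one big face. A vertex lying on a big face and on another face of degree at least $5$ has degree three, so the latter face is a petal. The third face at this vertex is called a \emph{flank} of the petal. Flanks are triangles, except that a pentagon may also have square flanks.

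If $\sigma$ has no petal, then $\sum_{\partial\sigma}\delta=360+\sum_{\partial\sigma}(180-\beta)\ge360$. So $\Phi(G)=1$ and $\delta$ vanishes off $\sigma$. It follows that there is no hendecagon and $T_G=\partial\sigma$. We now assume that $\sigma$ has a petal.

\medskip
{\bf Step 1. The demands of the petals.} Join the center of each big face to the center of each of its petals, through the midpoint of the common edge. Let $\Gamma$ be the component containing the center of $\sigma$. It is finite, and its outer walk alternates between big faces and petals.

A corner at a petal of degree $j$ spans two vertices on big faces and some number $m$ of ordinary vertices between them. Its angle is $360(m+2)/j$. If the flanks at its two ends have angles $\varphi_1,\varphi_2$, we define its \emph{demand} as
$$d=\varphi_1+\varphi_2-360+\frac{360m}j.$$
A corner at a big face spanning a vertex set $X$ satisfies
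$$\theta-\sum_X\delta=\sum_X(\beta-180).$$
At each of the two ends of $X$ we have $\beta-180=\varphi-360/j$, for the flank and the petal at that end. At the other vertices of $X$ we have $\beta\le180$. Let $W$ be the set of vertices in $\Omega$ which are not on the big faces of $\Gamma$. Lemma~\ref{lem:GB} gives
\begin{equation}\label{eq:demand}
\sum d\ \ge\ 360\,(1-\Phi(G))+\sum_{x\in W}\delta(x),
\end{equation}
where the left sum is over the petal corners of the outer walk.

If a petal is not single, then $m\le j-4$, so $d\le\varphi_1+\varphi_2-1440/j<0$. A single petal has $m=j-2$. Its demand is $120/7$, $30$, $40$, $48$ for $j=7,8,9,10$ respectively. For a single pentagon it is $36$, $6$ or $-24$, according as two, one or none of the flanks are squares.

\medskip
{\bf Step 2. The demands can be met.} Start from the basic distribution. At each high vertex of a heptagon, write $\frac{150}7=\frac{24}7+9+9$. Regard the two amounts $9$ as \emph{reserves}, one for each edge of the heptagon at that vertex. We apply three rules.

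\begin{description}
\item[R1] For each run on a heptagon $H$, use the two reserves on the edges leading into the run, together with what $H$ holds on the run. Give $4$ to the nonagon at each vertex $(4,7,9)$. If $H$ is a single petal, also leave $24/7$ with $H$ at each vertex of the run.
\item[R2] At each vertex $(5,5,10)$, each of the two pentagons gives $3$ to the decagon.
\item[R3] Let $P$ be a single pentagonal petal with two square flanks. Let $a,t,b$ be its ordinary vertices in order, so that $a,b$ are high. If $t$ is low, $P$ receives at least $18$ more, as described below.
\end{description}

Rule R1 is feasible and always leaves something unused. Let the run have $n$ vertices. If $H$ is not a single petal, the cost to the reserves is at most $18n/7<18$. If $H$ is a single petal, the cost is at most $6n$, and $n\le3$ because the first and last of its five ordinary vertices lie on triangles. When $n=3$, the reserves on the edges from these two vertices to the big face are never used.

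Rule R2 is feasible by Lemma~\ref{lem:special}: the pentagon has $12$ from a high vertex and pays at most four times.

For R3 there are three cases.

\begin{description}
\item[Case 2.1] $t$ has pattern $(5,5,k)$. Then one of $a,b$ has pattern $(4,5,5)$, and $P$ takes its surplus $30$. The other pentagon there cannot claim this surplus as well, since two consecutive edges of the square would then carry big faces.
\item[Case 2.2] $t$ is tight and its heptagon contains, say, $a$. Then $a$ has pattern $(4,5,7)$, and $P$ takes both reserves at $a$. They are not used by R1. Indeed, if the other common vertex of the flank and the heptagon had pattern $(4,7,k)$, this $k$-gon would meet the flank at a vertex of the big face.
\item[Case 2.3] $t$ is tight and both $ta$ and $tb$ carry triangles. If $a$ has pattern $(3,4,5)$ or $(3,3,4,5)$, then $P$ takes its surplus, which is at least $30$. Otherwise $a$ has pattern $(3,4,4,5)$. Then the third vertex $z$ of the triangle on $ta$ lies on a square and on the heptagon at $t$. So $z$ is high, and $P$ takes its reserve on $zt$. We do the same at $b$.
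\end{description}

No reserve is used twice, since a tight vertex lies on only one pentagon and belongs to no run.

Every single petal now holds at least its demand. A heptagon holds at least $24/7$ at each of its five ordinary vertices. An octagon holds $15$ at each of its two ordinary vertices on the flanks. A nonagon holds $10$ at these two vertices and at least $4$ at the other five. A decagon holds $6$ at each of eight vertices. A pentagon holds at least $36$, $9$ or $0$ according as it has two, one or no square flanks, and it holds more than $36$ if R3 applies to it.

\medskip
{\bf Step 3. Equality.} All transfers run along paths of ordinary vertices, and these paths do not meet $\Gamma$. So the single petals on the outer walk are supplied from $W$. By \eqref{eq:demand}, $\Phi(G)=1$, no demand on the outer walk is negative, and the demands use up all the curvature of $W$.

In particular, all petals on the outer walk are single. Hence $\Gamma$ is a star centered at $\sigma$, and $W=V\setminus\partial\sigma$. Each petal of $\sigma$ holds exactly its demand, nothing else is left in $W$, and $\delta$ vanishes on any other big face. We draw the following consequences.
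\begin{itemize}
\item There is no hendecagon, and therefore no marked vertex.
\item Rules R1 and R3 are never applied. Each pentagonal petal of $\sigma$ has two square flanks and no low vertex.
\item Rule R2 is never applied. A decagon receiving from it would be a petal of $\sigma$, so it would not be surrounded by pentagons. Some paying pentagon would then be adjacent to a triangle or a square, and would pay at most $9$. It would keep a positive amount, although it has a low vertex and so is not a petal of $\sigma$.
\item No petal of $\sigma$ is a nonagon. Its five middle vertices would have pattern $(5,5,9)$, leaving an unused surplus at a vertex $(3,5,9)$.
\item Every heptagon is a petal of $\sigma$ whose five ordinary vertices are tight.
\end{itemize}

\medskip
{\bf Step 4. There is no heptagon.} Suppose that there is one, and let $P$ be any pentagon with a tight vertex $x$. Then $P$ is not a petal of $\sigma$. So it misses $\sigma$ and has no high vertex. A neighbor of $x$ on $P$ lies on a triangle or a heptagon. It therefore has $\delta>0$, so it is ordinary, hence low, hence tight. Thus all vertices of $P$ are tight.

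Let $\Gamma'$ consist of the edges of $\sigma$, of all heptagons, and of all such pentagons. Let $\Omega'$ be its unbounded region. The outer walk of $\Gamma'$ has at least one corner at a vertex of a heptagon, and all these corners have $\theta\le120$. Its other corners are at vertices of $\sigma$ and have $\theta=\beta$. Those with $\beta>180$ come in pairs, at the ends of an edge of $\sigma$ carrying a petal of degree $5$, $8$ or $10$. For such a pair, $\sum(\beta-180)$ equals the demand of the petal. The petal receives this amount at its ordinary vertices, which lie in $\Omega'$. Hence $\sum(\theta-180)<\sum_{V\cap\Omega'}\delta$, contradicting Lemma~\ref{lem:GB}.

\medskip
{\bf Step 5. Counting.} Let $k=\deg(\sigma)$, and let $q\le k/2$ be the number of its petals. They are pentagons with square flanks, octagons or decagons, which require $k\le20$, $k\le24$ and $k\le15$ respectively. They receive curvature at $3$, $2$ and $8$ vertices respectively, and these vertices exhaust $T_G\setminus\partial\sigma$. So $\sharp T_G\le k+2q\le48$ if $k\ge21$, and $\sharp T_G\le k+3q\le50$ if $16\le k\le20$.

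Let $k\le15$. At least $3q-k$ of the $q$ gaps between consecutive petals along $\sigma$ consist of one edge. If that edge carries a square, both petals are pentagons. If it carries a triangle, the two petals share an edge off $\sigma$, and we count each end of that edge as $1/2$ for each petal. Then a petal bordering $g\le2$ such gaps accounts for at most $8-g$ vertices off $\sigma$. Therefore
$$\sharp T_G\le k+8q-2(3q-k)=3k+2q\le59.\qedhere$$
\end{proof}

\section{The upper bound for $\sharp T_G$}\label{s:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Upper bound)]
The second inequality is \eqref{eq:f11}. If $G$ has a big face, the first follows from Proposition~\ref{prop:big}, since all faces have degree at most $42$. So we assume that there is no big face. Put
$$\cE=360\,\Phi(G)+36f_{11}(G)-6\,\sharp T_G.$$
By Theorem~\ref{thm:known}, $\cE$ is a multiple of $6$. It suffices to prove that $\cE>-6$.

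We start from the basic distribution, give an extra $36$ to each hendecagon, and try to pay $6$ for each vertex of $T_G$. Steps 1--3 are local and isolate the heptagons which may be unable to pay. Steps 4 and 5 bound their number, and Step 6 concludes.

\medskip
{\bf Step 1. Discharging rules.} A positive surplus at a vertex of a heptagon goes to that heptagon, which is unique. The surplus at a vertex $(3,5,5)$, or $(3,5,k)$ with $8\le k\le10$, is divided equally among its pentagons. The payments are as follows.
\begin{itemize}
\item Each heptagon pays $6$ for each of its vertices.
\item Each face of degree $8$ to $11$ pays $6$ for each of its vertices which is high or has pattern $(5,5,8)$ or $(5,5,9)$.
\item A high vertex on a pentagon, but on no face of degree $7$ to $11$, is paid for by its pentagons in equal parts.
\end{itemize}
The net gain of a pentagon at a high vertex is thus at least $6$. It is at least $9$ if the vertex lies on two pentagons, and it is $39$ at $(3,5,5)$. For $8\le k\le10$, it is $12$ at $(4,5,k)$ and $42$ at $(3,5,k)$.

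A heptagon is \emph{rich} if it has two high vertices or a vertex with positive surplus. By Lemma~\ref{lem:run}, a heptagon with a run is rich. A \emph{hinge} is a vertex $(5,5,7)$ such that the edge between its two pentagons leads to a vertex $(5,5,k)$ with $k\ge8$. Both of these pentagons are special.

A special pentagon $P$ makes a \emph{grant} to each heptagon $H$ which meets it and is not rich. If $P\cap H$ contains a hinge, the grant is $9$, placed at a hinge in $P\cap H$. Otherwise it is $18$ at each low vertex of $P\cap H$.

We check that $P$ can afford this, using the labels \eqref{eq:label}. If $a$ is low, then either $a$ is a hinge whose heptagon contains $t$, or neither $a$ nor $t$ is on a heptagon. So the grants at $a$ and $t$ total at most $9$ if $a$ is low, and at most $18$ if $a$ is high.
\begin{description}
\item[Case 1.1] $x'$ has pattern $(3,5,k)$. Then $P$ gains $42$ at $x'$ and grants at most $36$.
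\item[Case 1.2] $x'$ has pattern $(4,5,k)$. Then $b$ is high, and $P$ gains at least $18$ at $x'$ and $b$. It gains at least $9$ more if $a$ is high. So it retains at least $9$.
\item[Case 1.3] $x'$ has pattern $(5,5,k)$. If $a,b$ are both high, $P$ gains at least $18$ and grants at most $18$. Otherwise exactly one of them is high, by Lemma~\ref{lem:special}. Then $P$ gains at least $9$ and grants at most $9$.
\end{description}

\medskip
{\bf Step 2. All payments except those of heptagons can be made.} This is clear for faces of degree $8$, $10$ and $11$.

A nonagon lacks $2$ at each vertex $(5,5,9)$ and has $4$ to spare at each high vertex. Suppose first that not all its edges carry pentagons. A maximal sequence of consecutive vertices $(5,5,9)$ then has at most seven members, and lies between two vertices of pattern $(3,5,9)$ or $(4,5,9)$. At each of these two, the nonagon uses its spare $4$ and takes $3$ from the pentagon, which gives $14$ in all. Such a pentagon retained at least $6$ by Cases 1.1 and 1.2. It is adjacent to at most two nonagons, so it can pay.

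Suppose next that all nine edges carry pentagons, labeled as in Case 1.3. Since $9$ is odd, one of them, $P$, has both $a$ and $b$ high. A pentagon with this property is adjacent to no other nonagon, so it suffices to find one which retains $18$. The pentagon $P$ does so unless it makes a grant at $t$. In that case $t$ is tight, $ta$ and $tb$ carry triangles, and the heptagon $H$ at $t$ is not rich. The third vertices of these triangles lie on $H$, so we may assume that the third vertex $z$ of the triangle on $ta$ is tight. If $a$ has pattern $(3,5,5)$, then $P$ still retains $18$. Otherwise the faces around $a$ are $P$, two triangles $atz$ and $azt'$, and the next pentagon $P'$. Since $z$ is tight, the edge $zt'$ lies on a pentagon, which differs from $P'$. So $t'$ lies on two pentagons and a triangle, and hence on no face of degree at least $7$. All three vertices of $P'$ off the nonagon are therefore high. Thus $P'$ makes no grant and retains $18$.

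A vertex of $T_G$ on no face of degree $5$ to $11$ is either marked or has surplus at least $30$, and in the latter case it pays for itself. Finally, consider the marked vertex of a $13$-gon. If another vertex of this face has $\beta\le180$, its surplus is at least $30$ and pays for both. Otherwise the twelve unmarked vertices all have patterns $(3,j,13)$ with $j\ge7$. This is because some of them lie on a hendecagon, and such a vertex cannot be next to a vertex $(4,5,13)$ on the $13$-gon. So some edge between unmarked vertices carries a triangle, and its third vertex has pattern $(3,j,j')$ with $7\le j,j'\le11$. That vertex has been paid for twice, and it determines the $13$-gon. We use the second payment for the marked vertex.

For a vertex $x$ of a heptagon $H$, let $w_x=w_x(H)$ be the amount that $H$ receives at $x$, including surplus and grants. By a \emph{pair} we mean $(x,P)$ with $P$ a plain pentagon and $x\in\partial P$. Plain pentagons have kept their net gains, so
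\begin{equation}\label{eq:local}
\cE\ \ge\ \sum_H\sum_{x\in\partial H}(w_x-6)+6\,\sharp\{\text{pairs }(x,P):x\text{ is high}\}.
\end{equation}

\medskip
{\bf Step 3. Core heptagons.} Every low vertex of a plain pentagon lies on exactly one heptagon. For $x\in\partial H$, let $n_x$ be the number of plain pentagons at $x$ if $x$ is low, and let $n_x=0$ if $x$ is high. Put
$$\mu_x=w_x-12n_x,\qquad c_x=w_x-6-3n_x,\qquad c'_x=w_x-6-\tfrac{18}5n_x.$$
Let $\mu(H)$, $c(H)$ and $c'(H)$ be the sums over $\partial H$. Note that $c\ge c'$. At every vertex of $H$,
$$\mu_x\ge-\tfrac{60}7,\qquad c_x\ge-\tfrac{39}7,\qquad c'_x\ge-\tfrac{216}{35}.$$
Call $x$ \emph{full} if it is high or some pentagon grants $18$ there. At a full vertex, $\mu_x\ge\frac{150}7$ and $c'_x\ge\frac{108}7$. A positive surplus adds at least $30$ to both bounds.

\begin{description}
\item[Case 3.1] $H$ has two full vertices or a positive surplus. This includes all rich heptagons. Summing the bounds gives $\mu(H)\ge0$ and $c'(H)\ge0$.
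\item[Case 3.2] $H$ is not rich and has a hinge. The two neighbors of the hinge on $H$ lie on special pentagons, so even before the grants they have $\mu_x\ge\frac{24}7$ and $c_x\ge-\frac{18}7$. With the two grants of $9$ we get
$$\mu(H)\ge18+\tfrac{108+48-240}7=6,\qquad c(H)\ge18+\tfrac{66-36-156}7=0.$$
\item[Case 3.3] Neither case applies. We call $H$ a \emph{core} heptagon. It is of \emph{type A} if it has no full vertex, and of \emph{type B} if it has one.
\end{description}

A non-full vertex of a core heptagon has pattern $(3,3,5,7)$ or $(5,5,7)$, all its pentagons are plain, and $\mu_x=-\frac{60}7$. In type B, the two edges at the full vertex therefore carry triangles or plain pentagons. If one carried a pentagon, the vertex would either have positive surplus or not be full. So both carry triangles, and the full vertex has pattern $(3,3,4,7)$ or is tight with a special pentagon. In both cases $\mu_x=\frac{150}7$. Thus core heptagons are pairwise disjoint, and
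\begin{equation}\label{eq:core}
\begin{aligned}
\mu(H)&=-60,& c(H)&\ge-39&&\text{in type A},\\
\mu(H)&=-30,& c(H)&\ge-18&&\text{in type B}.
\end{aligned}
\end{equation}

By (iii), a core heptagon meets at least four plain pentagons in type A, and at least three in type B. Conversely, a plain pentagon $P$ meets at most three core heptagons. Otherwise two of them would meet $P$ in single, consecutive vertices. The edge between these vertices would carry a triangle whose third vertex lies on both heptagons.

Put $\mu(P)=60$ for each plain pentagon. Suppose that $W\subset V$ contains all or none of the vertices of each special pentagon. Since these pentagons can afford their grants,
\begin{equation}\label{eq:W}
\sum_{x\in W}\delta(x)\ \ge\ 12\sum_{P\text{ plain}}\sharp(\partial P\cap W)+\sum_H\sum_{x\in\partial H\cap W}\mu_x(H).
\end{equation}

Let $\cC$ be the finite set of core heptagons. If $\cC$ is empty, then \eqref{eq:local} gives $\cE\ge0$, so assume that it is not. For $\cA\subset\cC$, let $N(\cA)$ be the set of plain pentagons meeting a member of $\cA$. Assigning $20$ to each incidence between a pentagon and a heptagon shows that
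\begin{equation}\label{eq:positive}
\sum_{\tau\in\cA\cup N(\cA)}\mu(\tau)\ge0.
\end{equation}

\medskip
{\bf Step 4. The outer walk of a cluster.} For nonempty $\cA\subset\cC$, define a plane graph $\Gamma(\cA)$ as follows. Join the center of each $H\in\cA$ to its non-full vertices, and join these vertices to the centers of their pentagons. A pentagon in $N(\cA)$ is a \emph{leaf} if it meets only one member of $\cA$. Let $\Gamma$ be a component of $\Gamma(\cA)$, with unbounded region $\Omega$.

An edge shared by a heptagon and a pentagon of $\Gamma$ is the diagonal of a bounded quadrilateral region of $\Gamma$. Hence the outer walk alternates between \emph{arcs} and \emph{links}, defined as follows. An arc is a corner at the center of a pentagon. A link is the passage from one arc to the next, and it is of one of three kinds:
\begin{itemize}
\item a single corner of angle $108$ at a vertex $(5,5,7)$;
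\item a \emph{short} link through the center of a heptagon, between the ends of an edge carrying a triangle;
\item a \emph{long} link through the center of a heptagon, between the two neighbors of its full vertex.
\end{itemize}

For an arc, let $m$ be the number of vertices of the pentagon strictly between its two ends. Let $v\in\{0,1,2\}$ be the number of its ends at which the pentagon meets the heptagon in that vertex only. The arc contributes $72m-108$ to $\sum(\theta-180)$.

The corner at an end of a short or long link has angle $54+\frac{450}7+120$ if the pentagon and the heptagon there are adjacent, and $60$ less otherwise. We charge these reductions to the arcs, as $-60v$. The three kinds of link then contribute $-72$, $-12$ and $-12+\frac{360}7$ respectively. With $\ell$ the number of long links,
$$\sum(\theta-180)\le\sum_{\text{arcs}}(72m-60v-120)+\tfrac{360}7\,\ell.$$

Pentagons and heptagons whose centers are not in $\Gamma$ are disjoint from $\Gamma$. So \eqref{eq:W} applies to $W=V\cap\Omega$. Its right side equals $12\sum m+\frac{150}7\ell+\rho$, where $\rho$ is the sum of $\mu$ over the plain pentagons and the heptagons contained in $\Omega$. Lemma~\ref{lem:GB} now yields
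\begin{equation}\label{eq:walk}
\sum_{\text{arcs}}60\,(m-v-2)+30\,\ell\ \ge\ \rho.
\end{equation}

Call $60(m-v-2)$ the \emph{value} of an arc. A leaf has only one arc. It has $(m,v)=(3,0)$ and value $60$, or $(m,v)=(4,2)$ and value $0$. An arc of any other pentagon joins two different heptagons, which together contain $4-v$ of its vertices. So $m\le1+v$, and the value is at most $-60$. If it equals $-60$, then $m\ge1$, the pentagon meets no third member of $\cA$, and any other arc of it has $m=0$ and value at most $-120$.

\medskip
{\bf Step 5. Dismantling the clusters.} Let $h$ and $h'$ be the numbers of core heptagons of types A and B, and let $p=\sharp N(\cC)$. A pair $(x,P)$ with $P\in N(\cC)$ is \emph{free} if $x$ lies on no core heptagon and on no heptagon with $\mu>0$. Let $u$ be the number of free pairs. We claim that one of the following holds:
\begin{enumerate}[(a)]
\item $p\ge2h+h'+2$;
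\item $h'=0$, $h\le3$, $p=2h+1$ and $u\ge4h$.
\end{enumerate}

Starting from $\cA=\cC$, we delete heptagons until none remain. The \emph{block} of a deletion consists of the faces that it removes from $\cA\cup N(\cA)$. We maintain the following property: each earlier block has positive total $\mu$ and lies in the unbounded region of every component of $\Gamma(\cA)$.

Choose a component $\Gamma$ lying in the unbounded region of every other component. The number $\rho$ in \eqref{eq:walk} is a sum of contributions from earlier blocks, from other components, from heptagons outside $\cC$, and from plain pentagons outside $N(\cC)$. By Step 3 and \eqref{eq:positive}, we have $\rho\ge0$, and $\rho>0$ if a deletion has already been made.

Suppose that the outer walk contains the arcs of two leaves of one heptagon of type A, or the arc of a leaf of a heptagon of type B. Then we delete that heptagon. This \emph{simple deletion} has a block with total $\mu$ at least $30$. It is always available if all arcs of the walk belong to leaves, since the walk then goes around a single heptagon and visits all its plain pentagons.

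If no simple deletion is available, cut the walk at the $L\ge1$ arcs which do not belong to leaves. Each of the $L$ resulting stretches stays at one heptagon. It contributes at most $60$ to \eqref{eq:walk}, with equality only if the heptagon has type A and the stretch contains one leaf, with $m=3$. Each of the $L$ cutting arcs contributes at most $-60$. Hence equality holds throughout and $\rho=0$. In particular, $\cA=\cC$.

Let $\cB$ be the set of heptagons on the walk. They have type A, and $\sharp\cB\le L$. By Step 4, the walk visits $2L$ distinct pentagons, and these meet no core heptagon outside $\cB$. We delete all of $\cB$. This block has total $\mu$ at least $60L$.

In both kinds of deletion the block is connected, is disjoint from the new graph, and contains a point of the outer walk of $\Gamma$. So the required property persists. Every deletion removes at least two pentagons for each heptagon of type A, and one for each heptagon of type B. If the last deletion is simple, it removes at least four pentagons in type A, or three in type B. This gives (a).

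Otherwise $\cB=\cC$, so $h'=0$ and $h\le L$. If $h<L$, then $p\ge2L$ gives (a). If $h=L$, each core heptagon meets just three of the $2L$ pentagons, so it meets a further plain pentagon. Then (a) holds unless there is only one further pentagon. In that case this pentagon meets all core heptagons, so $h\le3$ and $p=2h+1$. The arcs of the walk span at least $3h+h$ pairs whose vertices lie in $\Omega$. A heptagon through such a vertex is not in $\cC$ and is contained in $\Omega$. It has $\mu=0$, because $\rho=0$. So these pairs are free, and (b) holds.

\medskip
{\bf Step 6. Conclusion.} There are $5p$ pairs with $P\in N(\cC)$. Each has a high vertex or is counted by some $n_x$. A heptagon outside $\cC$ has $c\ge0$, and it has $c'\ge0$ if $\mu=0$. So \eqref{eq:local} and \eqref{eq:core} give
\begin{equation}\label{eq:final}
\cE\ \ge\ 15p+\tfrac35u+\sum_{H\in\cC}c(H)\ \ge\ 15p+\tfrac35u-39h-18h'.
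\end{equation}
In case (b), this yields $\cE\ge15-\frac{33}5h\ge-\frac{24}5>-6$.

In case (a), inequality \eqref{eq:W} with $W=V$ gives
$$360\ \ge\ 60p-60h-30h'+\sum_{H\notin\cC}\mu(H)\ \ge\ 120+60h+30h',$$
so $2h+h'\le8$. By \eqref{eq:final},
$$\cE\ge30-9h-3h'\ge6-3h\ge-6.$$
Suppose that $\cE=-6$. Then $h=4$, $h'=0$, $p=10$, $u=0$, and every heptagon outside $\cC$ has $\mu=0$. So the vertices of all $50$ pairs are among the $28$ vertices of the core heptagons. One of these must have pattern $(5,5,7)$, and there $c_x=\frac{24}7>-\frac{39}7$. The second inequality in \eqref{eq:final} is then strict, a contradiction. Thus $\cE>-6$.
\end{proof}

\section{Constructions of extremal graphs}\label{s:ex}

We first build tessellations by triangles and squares with prescribed cone points, and then replace their vertices by polygons. The replacement is modeled on the dodecagon inflation of square--triangle tilings, see \cite{Sta86}.

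\begin{proof}[Proof of Theorem~\ref{thm:main} (Sharpness)]
Put $b=(n-a)/2$. Take a regular hexagon of side $2$ in the triangular lattice and surround it with one layer of triangles. Place three new triangles at each midpoint of a side and at $b$ of the corners, and four at each of the other corners. The resulting disk has $b$ interior vertices of total angle $300$, and its other interior vertices are flat. Its boundary is straight except for $6-b$ corners of angle $120$, which are at least three edges apart.

Attach a half-infinite strip of squares to each boundary edge, and glue neighboring strips at the straight boundary vertices. This leaves a gap of angle $60$ at each corner. Fill $a/2\le6-b$ of the gaps with a lattice triangle of side $2$, followed by a half-infinite strip of squares of width $2$. Each of these gaps produces two vertices of total angle $330$. Fill the other gaps with infinite sectors of the triangular lattice. We obtain a tessellation $G_0$ of the plane with $a$ vertices of angle $330$ and $b$ vertices of angle $300$. No two of them are neighbors, and all other vertices are flat.

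Define $G$ as follows. For each face $\tau$ of $G_0$ and each edge $e$ of $\tau$, take a vertex $(\tau,e)$. Join the two vertices belonging to the same edge. If $\tau$ is a triangle, join its three new vertices to each other. If $\tau$ is a square, add a vertex $(\tau,y)$ for each corner $y$, join it to the two vertices $(\tau,e)$ with $y\in e$, and join the four added vertices in a cycle.

The faces of $G$ are triangles, squares, and one face $F_y$ for each vertex $y$ of $G_0$. Each triangle at $y$ contributes $2$ to $\deg(F_y)$, and each square contributes $3$. So $\deg(F_y)$ is the total angle at $y$ divided by $30$. Two faces $F_y,F_z$ share an edge if $y,z$ are neighbors, and are disjoint otherwise. The patterns of $G$ are $(3,\deg F_y,\deg F_z)$ and $(3,3,4,\deg F_y)$.

Hence $G\in\NNG$, and $T_G$ consists of the vertices of $a$ hendecagons and $b$ decagons, all disjoint. We get $\Phi(G)=(a+2b)/12=n/12$ and
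$$\sharp T_G=11a+10b=60\,\Phi(G)+6a.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Part (1) is Theorem~\ref{thm:main} with $n=12$.

For (2), take $a=n=12$ in the construction, but in $e$ of the six gaps use a triangle of side $1$ and a strip of width $1$. Then exactly $e$ pairs of hendecagons share an edge, so $\sharp T_G=132-2e$.

Conversely, let $\sharp T_G>126$. By \eqref{eq:main}, $f_{11}(G)=12$ and $\Phi(G)=1$. There is no big face, by Proposition~\ref{prop:big}, and the hendecagons receive all the curvature in the basic distribution. So $T_G$ consists of their vertices and the marked vertices. If $e$ pairs of hendecagons are adjacent, then $\sharp T_G=132-2e+f_{13}(G)$.

Suppose that there is a $13$-gon. Its twelve unmarked vertices have $\delta>0$, so they have pattern $(3,11,13)$. It is therefore adjacent to six hendecagons, separated by five triangles whose third vertices have pattern $(3,11,11)$. This gives $e\ge5$. There are $2e$ vertices of that pattern, and each arises from at most one $13$-gon, so $5f_{13}(G)\le2e$. Hence $\sharp T_G\le132-\frac85e\le124$, a contradiction. So $\sharp T_G=132-2e$.
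\end{proof}

\begin{example}\label{ex:24}
\normalfont Roll the tiling $(4,8,8)$ into a cylinder on which each row of octagons closes up after twelve steps. Keep one row and everything above it. Close each of the twelve notches along the lower boundary with an edge, forming a triangle, and attach a $24$-gon $\sigma$ to the new boundary. The vertices of $\sigma$ have the flat pattern $(3,8,24)$, and $T_G$ consists of twelve vertices $(3,8,8)$. So $T_G\ne\partial\sigma$, and the constant $25$ in Theorem~\ref{thm:big} is optimal.
\end{example}

\end{document}
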